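\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\renewcommand{\P}{\mathcal P}
\newcommand{\D}{\mathcal D}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\Luk}{\mathbf L}
\newcommand{\la}{\lambda}
\newcommand{\vecx}{\vec{x}}
\newcommand{\vecy}{\vec{y}}

\title{A short proof of the Law of Large Numbers for continuous $N$-particle ensembles at fixed temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

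\begin{document}

\maketitle

\begin{abstract}
Cuenca and Xu, and independently Yao, characterized the Law of Large Numbers for $N$-particle ensembles at fixed temperature by the asymptotics of Bessel generating functions. We give a short proof of this theorem, in which one computation yields both directions. In suitably scaled power sum coordinates, the symmetric Dunkl operators converge to differential operators with constant coefficients, whose symbols express moments through free cumulants. In each degree, the mixed moments are therefore obtained from the coefficients of the generating function by a square matrix with an invertible limit. The argument needs no constellations, no Jack polynomials, and no asymptotic count of words in Dunkl operators.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Overview}

Voiculescu's theorem~\cite{Voi91} says that the spectrum of a sum of two large, independent, rotationally invariant matrices is governed by free convolution, an operation that is linearized by free cumulants~\cite{Voi86,NS}. At a general inverse temperature $\beta=2\theta$ there are no matrices to add. There is still a Fourier transform for random spectra, the \emph{Bessel generating function}, and addition is defined by multiplying these functions. One then wants to read the Law of Large Numbers (LLN) of a particle system from its transform.

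For discrete particles, this approach was developed by Bufetov and Gorin~\cite{BuG} with Schur generating functions, and by Huang~\cite{Hua} with Jack generating functions. For continuous particles, Benaych-Georges, Cuenca and Gorin~\cite{BCG} found a necessary and sufficient condition in the high temperature regime $N\theta\to\gamma$, and asked for its counterpart at fixed $\theta$. Their question was answered by Cuenca and Xu~\cite{CX} and by Yao~\cite{Y}. Xu~\cite{X} has since extended the method of~\cite{CX} to fluctuations.

The purpose of this paper is to give a simpler proof of the main theorem of~\cite{CX}, in its full generality. The proof consists of one two-line calculation with a Dunkl operator, followed by finite-dimensional linear algebra.

\subsection{Main result}

Let $\mu_N$ be an exponentially decaying probability measure on $N$-tuples $a_1\le\dots\le a_N$, and let $G_N(\vecx)=\E_{\mu_N}[B_a(\vecx;\theta)]$ be its Bessel generating function. Write $c^N_\la$ for the coefficient of the power sum $p_\la(\vecx)$ in $\ln G_N(\vecx)$.

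\begin{theorem}[\cite{CX,Y}; restated as Theorem~\ref{thm:main}]
For fixed $\theta>0$, the following are equivalent.
\begin{itemize}
\item There are real numbers $m_1,m_2,\dots$ such that, for all $s\ge1$ and $k_1,\dots,k_s\ge1$,
\[
\lim_{N\to\infty}\E_{\mu_N}\Bigg[\prod_{j=1}^s\frac1N\sum_{i=1}^N\Big(\frac{a_i}{N}\Big)^{k_j}\Bigg]=\prod_{j=1}^s m_{k_j}.
\]
\item There are real numbers $\kappa_1,\kappa_2,\dots$ such that $c^N_{(d)}/N\to\theta^{1-d}\kappa_d/d$ for all $d\ge1$, and $c^N_\la/N^{\ell(\la)}\to0$ for all $\la$ with at least two parts.
\end{itemize}
When they hold, the $\kappa_d$ are the free cumulants of the moment sequence $\{m_k\}$.
\end{theorem}

\subsection{Applications}

The proof never uses positivity of $\mu_N$. It therefore applies directly to $\theta$-sums, which are not known to be probability measures in general. It also gives an error bound of order $1/N$, and it allows $\theta$ to vary with $N$. These points are collected in Section~\ref{sec:applications}.

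\subsection{Methodology}

We regard $G_N$ as a power series in the coordinates $t_d=N\theta^{1-d}p_d(\vecx)/d$. The conditions on the $c^N_\la$ then say exactly that
\[
G_N\longrightarrow\exp(\kappa_1t_1+\kappa_2t_2+\cdots)
\]
coefficient by coefficient. Moments are extracted from $G_N$ by the symmetric Dunkl operators $\P_k$. In the new coordinates, $N^{-k-1}\P_k$ is given by an exact formula that is polynomial in $1/N$. Setting $1/N=0$ in it leaves
\[
M_k\Big(\frac{\partial}{\partial t_1},\frac{\partial}{\partial t_2},\dots\Big),
\]
where $M_k$ is the polynomial that expresses the $k$-th moment through free cumulants. Exponentials are eigenfunctions of these operators, which gives sufficiency. Since $M_k=\kappa_k+\cdots$ is triangular, the passage from coefficients to moments can be inverted, which gives necessity.

Both earlier proofs expand a product of Dunkl operators into words in derivatives and divided differences. The number of words grows with $N$, and one must decide which of them survive in the limit. In~\cite{CX} this is done for sufficiency, with the help of an argument from~\cite{BCG}. Necessity is proved there separately, using the Jack expansion of the Bessel function and the theorem of Chapuy and Do\l\k{e}ga~\cite{CD} on constellations. The closest argument to ours is that of Yao~\cite{Y}, who obtains both directions from the leading order of the numbers $\P_\la p_\nu$. He finds it by isolating the dominant words and mapping them to noncrossing partitions. Up to normalization, these numbers are the entries of our matrix $T_N$, and the idea of basing both directions on them is his. We get the limit of $T_N$ without examining its entries, since it is assembled from products of matrices of fixed size that visibly converge.

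The exact formula (Lemma~\ref{lem:exact}) is a rescaling of the \emph{Dunkl operator at infinity} of Sergeev and Veselov~\cite[Sec.~2]{SV}, who introduced it to study Calogero--Moser systems. We reprove it in full. The related operators of Nazarov and Sklyanin~\cite{NSk} underlie the limit theorems in~\cite{Hua}. Our limiting operator $L$ is Voiculescu's Toeplitz model~\cite{Voi86} with the cumulants replaced by derivatives, and versions of it with numerical coefficients appear in~\cite{BCG,CX}. Our contribution is the observation that, in the coordinates $t_d$, the formula of~\cite{SV} has a limit which contains the whole theorem.

\section{Bessel generating functions}

\subsection{Conventions}

The parameter $\theta>0$ is fixed, except in Section~\ref{sec:varying}. We write $\vecx=(x_1,\dots,x_N)$, $\partial_i=\partial/\partial x_i$ and $p_k(\vecx)=\sum_ix_i^k$, and $\sigma_{i,j}$ exchanges $x_i$ with $x_j$. A partition $\la$ has size $|\la|$ and $\ell(\la)$ parts, and $\la\vdash n$ means $|\la|=n$. We put $p_\la=p_{\la_1}p_{\la_2}\cdots p_{\la_{\ell(\la)}}$, and use the same product notation for $p^N_\la$, $t_\la$, $m_\la$, $M_\la$, $\P_\la$ and $Q^N_\la$ below.

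\subsection{Dunkl operators}

The Dunkl operators~\cite{D} and their power sums are
\[
\D_i:=\partial_i+\theta\sum_{j\ne i}\frac{1-\sigma_{i,j}}{x_i-x_j},\qquad\qquad \P_k:=\sum_{i=1}^N\D_i^k.
\]
Each $\D_i$ lowers the degree of a homogeneous polynomial by one, and acts term by term on Taylor series at the origin. In particular, $(\P_\la f)(0)$ is a linear function of the Taylor component of $f$ of degree $|\la|$.

\subsection{Multivariate Bessel functions}

We quote two standard facts. They are used only in Proposition~\ref{prop:moments}.

\begin{theorem}[\cite{O,R}]\label{thm:bessel}
For $a\in\R^N$, there is a unique symmetric entire function $B_a(\vecx;\theta)$ of $\vecx$ with $B_a(0;\theta)=1$ and $\P_kB_a=p_k(a)B_a$ for all $k\ge1$. It depends analytically on $a$. Moreover, it is the Laplace transform of a probability measure on the convex hull of the permutations of $a$, so that
\begin{equation}\label{eq:bound}
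|B_a(\vecx;\theta)|\le\exp\Big(N\max_i|a_i|\cdot\max_i|x_i|\Big),\qquad\vecx\in\C^N.
\end{equation}
\end{theorem}

\subsection{Bessel generating functions}

Let $\M_N^{>0}$ be the set of Borel probability measures $\mu$ on $\{a_1\le\dots\le a_N\}\subset\R^N$ that are \emph{exponentially decaying}, meaning that $\E_\mu[e^{NR\max_i|a_i|}]<\infty$ for some $R>0$. The \textbf{Bessel generating function} of $\mu\in\M_N^{>0}$ is $G(\vecx):=\E_\mu[B_a(\vecx;\theta)]$.

\begin{proposition}[{\cite[Lemma~2.9 and Prop.~2.11]{BCG}}]\label{prop:moments}
The function $G$ is symmetric and holomorphic near the origin, $G(0)=1$, and for every partition $\la$,
\begin{equation}\label{eq:moments}
(\P_\la G)(0)=\E_\mu[p_\la(a)].
\end{equation}
\end{proposition}

\begin{proof}
By~\eqref{eq:bound} and Cauchy's estimates, the Taylor coefficients of $B_a$ of degree $n$ are at most $R^{-n}e^{NR\max_i|a_i|}$ in absolute value. So the Taylor series of $B_a$ can be integrated term by term when $\max_i|x_i|<R$. Now take expectations in $(\P_\la B_a)(0)=p_\la(a)$, whose left side is a fixed linear combination of finitely many Taylor coefficients.
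\end{proof}

\section{Statement of the main theorem}

Let $\mu_N\in\M_N^{>0}$ have Bessel generating function $G_N$, for $N\ge1$, and put $p_k^N:=\sum_{i=1}^N(a_i/N)^k$. The next two definitions are those of~\cite{CX}, where our $c_\la^N$ is called $a_\la^N$.

\begin{definition}\label{def:lln}
The sequence $\{\mu_N\}$ \textbf{satisfies the fixed temperature LLN} if there are real numbers $\{m_k\}_{k\ge1}$ such that, for every nonempty partition $\la$,
\[
\lim_{N\to\infty}\E_{\mu_N}\big[N^{-\ell(\la)}p^N_\la\big]=m_\la.
\]
\end{definition}

The polynomials $p_1,\dots,p_N$ freely generate the symmetric polynomials in $N$ variables. Hence there are unique numbers $c^N_\la$ with
\begin{equation}\label{eq:log}
\ln G_N(\vecx)=\sum_{1\le|\la|\le N}c_\la^N\,p_\la(\vecx)+O\big(\|\vecx\|^{N+1}\big).
\end{equation}

\begin{definition}\label{def:appropriate}
The sequence $\{\mu_N\}$ is \textbf{$\theta$-LLN-appropriate} if there are real numbers $\{\kappa_d\}_{d\ge1}$ such that
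\begin{enumerate}[label=(\alph*)]
\item $\displaystyle\lim_{N\to\infty}c^N_{(d)}/N=\theta^{1-d}\kappa_d/d$ for every $d\ge1$;
\item $\displaystyle\lim_{N\to\infty}c^N_\la/N^{\ell(\la)}=0$ for every $\la$ with $\ell(\la)\ge2$.
\end{enumerate}
\end{definition}

\begin{definition}
Let $\Luk(k)$ be the set of \textbf{\L{}ukasiewicz paths} of length $k$. These are the lattice paths from $(0,0)$ to $(k,0)$ that never go below the horizontal axis and use the steps $(1,-1)$ and $(1,d-1)$, $d\ge1$. For $\kappa=(\kappa_1,\kappa_2,\dots)$, set
\[
M_k(\kappa):=\sum_{\Gamma\in\Luk(k)}\ \prod_{d\ge1}\kappa_d^{\,\#\{\text{steps $(1,d-1)$ of }\Gamma\}}.
\]
\end{definition}

The relations $m_k=M_k(\kappa)$ are the moment--cumulant relations of free probability~\cite{NS}.

\begin{theorem}[Main Theorem]\label{thm:main}
For every $\theta>0$, the sequence $\{\mu_N\}$ satisfies the fixed temperature LLN if and only if it is $\theta$-LLN-appropriate. When this is so, $m_k=M_k(\kappa)$ for all $k\ge1$, and these relations determine each of the sequences $\{m_k\}$, $\{\kappa_d\}$ from the other.
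\end{theorem}

\section{Sufficient conditions for the LLN}\label{sec:sufficient}

\subsection{Two lemmas on the action of Dunkl operators}

Let $\Lambda:=\C[t_1,t_2,\dots]$, and let $z$ be one more variable. Grade $\Lambda[z]$ by $\deg t_d=d$ and $\deg z=1$. Its homogeneous components are finite-dimensional and do not depend on $N$. The degree $n$ component $\Lambda_n$ of $\Lambda$ has the basis $\{t_\la\}_{\la\vdash n}$.

Put $\vecy:=\vecx/\theta$. For $1\le i\le N$, define a degree-preserving algebra homomorphism
\[
\varphi_i\colon\Lambda[z]\to\C[x_1,\dots,x_N],\qquad z\mapsto y_i,\qquad t_d\mapsto\frac{\theta N}{d}\,p_d(\vecy).
\]
All the $\varphi_i$ have the same restriction $\varphi$ to $\Lambda$, and its values are symmetric polynomials. With
\[
\varepsilon:=\frac{1-\theta}{\theta N},\qquad\delta:=\frac1{\theta N^2},
\]
we have
\begin{equation}\label{eq:basic}
\tfrac1N\,\partial_i\varphi(t_d)=y_i^{d-1},\qquad\tfrac1N\,p_d(\vecy)=\delta d\,\varphi(t_d),\qquad d\ge1.
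\end{equation}

Write $\nabla_d:=\partial/\partial t_d$. Let $Z$ be the $\Lambda$-linear operator with $Z1=0$ and $Zz^m=z^{m-1}$ for $m\ge1$. Define operators on $\Lambda[z]$ by
\begin{equation}\label{eq:L}
L:=Z+\sum_{d\ge1}z^{d-1}\nabla_d,\qquad\quad
L_N:=L+\varepsilon\,\frac{\partial}{\partial z}+\delta\sum_{r\ge1}r\,t_r\,Z^{r+1}.
\end{equation}
Both lower the degree by one, and only finitely many of their terms act nontrivially in any given degree. Finally, let $E,E_N\colon\Lambda[z]\to\Lambda$ be the degree-preserving $\Lambda$-linear maps with
\begin{equation}\label{eq:E}
E1=E_N1=1,\qquad Ez^m=0,\qquad E_Nz^m=\delta m\,t_m\qquad(m\ge1),
\end{equation}
and let $Q_k^N\colon\Lambda\to\Lambda$ be the restriction of $E_NL_N^k$. It lowers the degree by $k$.

\begin{lemma}[{cf.~\cite[Sec.~2]{SV}}]\label{lem:exact}
For all $N,k\ge1$ and $f\in\Lambda$, we have $N^{-k-1}\,\P_k\,\varphi(f)=\varphi(Q_k^Nf)$.
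\end{lemma}

\begin{proof}
It is enough to prove the two identities
\begin{equation}\label{eq:intertwine}
\tfrac1N\,\D_i\,\varphi_i=\varphi_i\,L_N,\qquad\qquad\tfrac1N\sum_{i=1}^N\varphi_i=\varphi\,E_N,
\end{equation}
because they give $N^{-k-1}\sum_i\D_i^k\varphi_i(f)=\frac1N\sum_i\varphi_i(L_N^kf)=\varphi(E_NL_N^kf)$. We test them on $z^mf$, with $m\ge0$ and $f\in\Lambda$. The second identity is immediate from~\eqref{eq:basic} and~\eqref{eq:E}.

For the first, $\varphi(f)$ is symmetric and so passes through the divided differences. Thus
\[
\tfrac1N\,\D_i\big(y_i^m\varphi(f)\big)=y_i^m\cdot\tfrac1N\,\partial_i\varphi(f)+\big(\tfrac1N\,\D_i\,y_i^m\big)\,\varphi(f).
\]
By~\eqref{eq:basic} and the chain rule, the first summand is $\varphi_i\big(\sum_dz^{d-1}\nabla_d(z^mf)\big)$. The second vanishes if $m=0$, as do the remaining terms of $L_N$. If $m\ge1$, then
\begin{align*}
\tfrac1N\,\D_i\,y_i^m
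&=\frac{m}{\theta N}\,y_i^{m-1}+\frac1N\sum_{j\ne i}\frac{y_i^m-y_j^m}{y_i-y_j}
=\frac{m}{\theta N}\,y_i^{m-1}+\frac1N\sum_{r=0}^{m-1}y_i^{m-1-r}\sum_{j\ne i}y_j^r\\
&=(1+\varepsilon m)\,y_i^{m-1}+\sum_{r=1}^{m-1}\frac{p_r(\vecy)}{N}\,y_i^{m-1-r}.
\end{align*}
By~\eqref{eq:basic}, this is the image under $\varphi_i$ of $\big(Z+\varepsilon\,\partial/\partial z+\delta\sum_rr\,t_rZ^{r+1}\big)z^m$, as required.
\end{proof}

\begin{lemma}\label{lem:limit}
Fix $n\ge k\ge1$. As linear maps $\Lambda_n\to\Lambda_{n-k}$,
\[
Q_k^N=M_k(\nabla_1,\nabla_2,\dots)+O(1/N),\qquad N\to\infty.
\]
\end{lemma}

\begin{proof}
On each homogeneous component of $\Lambda[z]$, the maps $L_N$ and $E_N$ are matrices of fixed size. By~\eqref{eq:L} and~\eqref{eq:E}, they equal $L+O(1/N)$ and $E+O(1/N)$. Hence $Q_k^N=EL^k+O(1/N)$ on $\Lambda_n$.

Apply $L^k$ to $f\in\Lambda$, choosing one summand of $L$ at a time, and record the exponent of $z$. It starts at $0$. The summand $z^{d-1}\nabla_d$ raises it by $d-1$ and applies $\nabla_d$. The summand $Z$ lowers it by $1$, or gives zero if it is already $0$. The map $E$ keeps the terms whose final exponent is $0$. So the surviving terms are indexed by $\Luk(k)$, with one factor $\nabla_d$ for each step $(1,d-1)$. The $\nabla_d$ commute, and therefore $EL^kf=M_k(\nabla)f$.
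\end{proof}

\subsection{Proof of the ``if'' part of the main theorem}

Steps 1 and 2 make no assumption on the asymptotics of $\mu_N$, and will serve for both directions.

\medskip

\textbf{Step 1: the coefficients.} Since $p_d(\vecx)=d\theta^{d-1}\varphi(t_d)/N$, the sum in~\eqref{eq:log} equals $\varphi(F_N)$, where
\[
F_N:=\sum_{1\le|\la|\le N}\frac{c^N_\la}{N^{\ell(\la)}}\Bigg(\prod_{j=1}^{\ell(\la)}\la_j\theta^{\la_j-1}\Bigg)t_\la.
\]
Conditions (a) and (b) say precisely that $F_N\to\sum_d\kappa_dt_d$ coefficient by coefficient. Let $g_n^N\in\Lambda_n$ and $g_n^\kappa\in\Lambda_n$ be the degree $n$ components of the formal series $\exp(F_N)$ and $\exp(\sum_d\kappa_dt_d)$. For a series $F$ without constant term, each coefficient of $\exp(F)$ is a fixed polynomial in finitely many coefficients of $F$, and conversely. Hence
\begin{equation}\label{eq:restate}
\text{(a) and (b) hold for }\kappa\quad\Longleftrightarrow\quad\lim_{N\to\infty}g_n^N=g_n^\kappa\ \text{ for every }n\ge1.
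\end{equation}

\textbf{Step 2: the moments.} Fix $n\ge1$. An operator that lowers the degree by $n$ sends $\Lambda_n$ to $\Lambda_0=\C$. So we can define linear maps $T_N,T\colon\Lambda_n\to\C^{\{\la\vdash n\}}$ by
\[
T_Nf:=\big(Q^N_\la f\big)_{\la\vdash n},\qquad\quad Tf:=\big(M_\la(\nabla)f\big)_{\la\vdash n}.
\]
They are square matrices whose size is independent of $N$, and Lemma~\ref{lem:limit} gives
\begin{equation}\label{eq:TN}
T_N=T+O(1/N).
\end{equation}
For $N\ge n$, exponentiating~\eqref{eq:log} shows that $\varphi(g_n^N)$ is the Taylor component of $G_N$ of degree $n$. Applying Lemma~\ref{lem:exact} once for each part of $\la\vdash n$, we get $Q^N_\la g_n^N=N^{-n-\ell(\la)}(\P_\la G_N)(0)$. By~\eqref{eq:moments}, this means that
\begin{equation}\label{eq:finite}
T_N\,g_n^N=\Big(\E_{\mu_N}\big[N^{-\ell(\la)}p^N_\la\big]\Big)_{\la\vdash n}.
\end{equation}
On the other hand, $M_\la(\nabla)$ multiplies $\exp(\sum_d\kappa_dt_d)$ by $M_\la(\kappa)$. Comparing constant terms gives, for any sequence $\kappa$,
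\begin{equation}\label{eq:infinite}
T\,g_n^\kappa=\big(M_\la(\kappa)\big)_{\la\vdash n}.
\end{equation}

\textbf{Step 3: conclusion.} Suppose that $\{\mu_N\}$ is $\theta$-LLN-appropriate. By~\eqref{eq:restate} and~\eqref{eq:TN}, we have $T_Ng_n^N\to Tg_n^\kappa$ for every $n$. By~\eqref{eq:finite} and~\eqref{eq:infinite}, this is the fixed temperature LLN with $m_k=M_k(\kappa)$.\qed

\begin{example}
Take $n=2$, with the basis $t_2,\ t_1^2/2$ and the rows $\la=(2),\ (1,1)$. Then
\[
T_N=\begin{pmatrix}1+\varepsilon&1\\ \delta&1\end{pmatrix}\longrightarrow T=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
The vector $g_2^\kappa$ has coordinates $(\kappa_2,\kappa_1^2)$, and $T$ sends it to $(\kappa_2+\kappa_1^2,\kappa_1^2)=(m_2,m_1^2)$.
\end{example}

\section{Necessary conditions for the LLN}\label{sec:necessary}

\subsection{Invertibility of the limit}

\begin{lemma}\label{lem:invertible}
For every real sequence $\{m_k\}$, there is exactly one real sequence $\kappa$ with $M_k(\kappa)=m_k$ for all $k\ge1$. Moreover, $T$ is invertible for every $n\ge1$.
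\end{lemma}

\begin{proof}
A step $(1,d-1)$ must be followed by at least $d-1$ down steps. So it can occur in a path of length $k$ only if $d\le k$, and for $d=k$ it occurs in exactly one path. Hence $M_k(\kappa)$ is $\kappa_k$ plus a real polynomial in $\kappa_1,\dots,\kappa_{k-1}$, and the equations can be solved uniquely, one after another.

By~\eqref{eq:infinite}, the range of $T$ therefore contains $(m_\la)_{\la\vdash n}$ for every real sequence $\{m_k\}$. No nonzero linear form vanishes on all these vectors, because the $m_\la$ are distinct monomials in $m_1,\dots,m_n$. So the square matrix $T$ is surjective, hence invertible.
\end{proof}

\subsection{Proof of the ``only if'' part of the main theorem}

Suppose that $\{\mu_N\}$ satisfies the fixed temperature LLN with moments $\{m_k\}$, and let $\kappa$ be the sequence given by Lemma~\ref{lem:invertible}. Fix $n\ge1$. By~\eqref{eq:finite} and~\eqref{eq:infinite}, the hypothesis says that $T_Ng_n^N\to Tg_n^\kappa$. By~\eqref{eq:TN} and Lemma~\ref{lem:invertible}, the matrix $T_N$ is invertible for large $N$, and $T_N^{-1}\to T^{-1}$. Therefore
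\[
g_n^N=T_N^{-1}\big(T_Ng_n^N\big)\longrightarrow T^{-1}Tg_n^\kappa=g_n^\kappa.
\]
By~\eqref{eq:restate}, conditions (a) and (b) hold for $\kappa$. The last assertion of Theorem~\ref{thm:main} is contained in Lemma~\ref{lem:invertible}, so the theorem is proved.\qed

\section{Applications}\label{sec:applications}

\subsection{$\theta$-additions and free convolution}

The measures entered the proof only through~\eqref{eq:moments}. Theorem~\ref{thm:main} thus holds for arbitrary symmetric formal power series $G_N$ with constant term $1$, if $\E_{\mu_N}[p_\la(a)]$ is read as $(\P_\la G_N)(0)$. This is also the setting of~\cite{Y}. It covers the $\theta$-sum of $\mu_N$ and $\mu_N'$, which is defined by having the generating function $G_NG_N'$.

\begin{corollary}[{\cite[Thm.~1.3]{CX}}]
If $\{\mu_N\}$ and $\{\mu'_N\}$ satisfy the fixed temperature LLN with free cumulants $\kappa$ and $\kappa'$, then their $\theta$-sums satisfy it with free cumulants $\kappa+\kappa'$.
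\end{corollary}

\begin{proof}
The coefficients $c_\la^N$ add when generating functions are multiplied. Apply the ``only if'' part to each factor and the ``if'' part to the product.
\end{proof}

For the corresponding consequences for $\theta$-corners and the $\theta$-Dyson Brownian motion, see~\cite[Sec.~6]{CX}.

\subsection{Free cumulants at finite $N$}

Let $\mathbf k=(\mathbf k_1,\mathbf k_2,\dots)$ be the random free cumulants of $\frac1N\sum_i\delta_{a_i/N}$, defined by $M_k(\mathbf k)=p^N_k/N$. Even without an LLN, $G_N$ is approximately the Laplace transform of $\mathbf k$. For related results at $\theta=1$, see~\cite{LZ}.

\begin{corollary}
Fix $n\ge1$, and suppose that $\E_{\mu_N}[N^{-\ell(\la)}p^N_\la]$ is bounded in $N$ for each $\la\vdash n$. Then $g_n^N=\E_{\mu_N}[g_n^{\mathbf k}]+O(1/N)$.
\end{corollary}

\begin{proof}
Let $v_N$ be the vector in~\eqref{eq:finite}. For large $N$ we have $g_n^N=T_N^{-1}v_N$, while~\eqref{eq:infinite} gives $\E_{\mu_N}[g_n^{\mathbf k}]=T^{-1}v_N$. By~\eqref{eq:TN}, $T_N^{-1}-T^{-1}=O(1/N)$.
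\end{proof}

\subsection{Varying temperature}\label{sec:varying}

\begin{remark}
The operators $L_N$ and $E_N$ depend on $N$ and $\theta$ only through $\varepsilon$ and $\delta$. Let $\theta=\theta_N>0$. If $N\theta_N\to\infty$, then $\varepsilon$ and $\delta$ still tend to $0$. The same proof shows that the LLN of Definition~\ref{def:lln} is equivalent to $F_N\to\sum_d\kappa_dt_d$, with $m_k=M_k(\kappa)$. After rescaling the particles, this is the type~A criterion of~\cite{Y} for positive $\theta_N$.

If instead $N\theta_N\to\gamma\in(0,\infty)$, then $\varepsilon\to1/\gamma$ and $\delta\to0$. The only change is that a down step from height $h$ acquires the weight $1+h/\gamma$ in $M_k$. The coefficient of $\kappa_k$ in $M_k$ becomes $\prod_{h=1}^{k-1}(1+h/\gamma)\ne0$, so Lemma~\ref{lem:invertible} remains true. This gives the high temperature criterion of~\cite{BCG}, in the power sum basis and with a different normalization.
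\end{remark}

\end{document}
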